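\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\pf}{\noindent{\sl Proof.}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Cpo}{\mathbf{Cpo}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title{{\bf The varieties of Conway categories and the complete sets of axioms for fixed point operations}}
\author{Claude}
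\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\'Esik determined which sets of identities associated with finite automata are complete for iteration categories, relative to the Conway identities. We solve the problem for arbitrary sets of identities, by reducing each identity in the language of Conway categories to a normal form governed by finitely many finite simple groups. This yields the lattice of all varieties of Conway categories and shows that iteration categories have no minimal complete set of identities, which answers two questions of \'Esik. We also show that his criterion fails for scalar identities, and we give an exact scalar criterion for regular languages. In particular, the two-variable identities of the symmetric groups are incomplete, whereas those of the simple groups are complete.
\end{abstract}

\section{Introduction}

Recursive definitions receive their meaning from fixed point operations, and the operations used for this purpose in semantics, language theory and concurrency tend to obey the same equational laws. These laws define \emph{iteration theories} \cite{BEbook} or, in the setting of cartesian categories, \emph{iteration categories}. They may be presented by three \emph{Conway identities} and one identity $\Gamma(\bQ)$ for each finite automaton $\bQ$.

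It is natural to ask which parts of this infinite system suffice. Extending Krob's work \cite{Krob} on Conway's axioms for regular languages \cite{Conway}, \'Esik answered the question for the identities of finite groups and semigroups in \cite{Esgroup}. He treated automata in \cite{Escat} under an additional hypothesis, which he removed in \cite{Es15}. The main theorem of \cite{Es15} says that a set of automaton identities is complete, relative to the Conway identities, iff each finite simple group divides the monoid of one of the automata. That paper ends with two problems: to decide whether there is a minimal complete set of identities, and to describe the lattice of varieties of Conway categories.

In Theorem~\ref{thm-normal} we determine the exact strength of \emph{every} identity. Unless it forces the category to be trivial, an identity is equivalent to a computable finite set of identities of three kinds: identities of simple groups, their parameter-free forms, and the identity saying that each object has a single global element. From this we obtain the lattice of varieties (Theorem~\ref{thm-lattice}), which is larger than the one proposed in \cite{Es15}. We also obtain a completeness criterion for arbitrary sets of identities (Theorem~\ref{thm-complete}), and the fact that no complete set is minimal (Corollary~\ref{cor-minimal}).

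These results, like those of \cite{Es15}, depend on substituting products for objects. For \emph{scalar} identities, where this is not allowed, the criterion of \cite{Es15} turns out to be false. Theorem~\ref{thm-scalar} gives the correct criterion for regular languages, again for arbitrary sets of identities.

The closest earlier results are the descriptions of the free Conway theories \cite{BerEs} and of the free theories satisfying given group identities \cite{Espower}. They tell which identities follow from group identities, and the idea of measuring a map of flowcharts by the monoids acting on its fibres comes from them. Our concern is the converse question of what follows from a given identity. Simpson and Plotkin \cite{SP} studied the extensions of the full theory of iteration categories. The use of products to look inside a term appears in their paper and in \cite{Es15}. Our separating models are of the kind used for independence proofs by Conway and Krob.

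\section{Iteration categories}

We work in cartesian categories with chosen, strictly associative finite products and terminal object $T$. A \emph{dagger operation} assigns to each $f:A\times C\to A$ a morphism $f^\dagger:C\to A$. A \emph{Conway category} is a cartesian category with a dagger operation such that
\begin{align*}
(f\circ(\id_A\times g))^\dagger&=f^\dagger\circ g,\\
f^{\dagger\dagger}&=(f\circ(\langle\id_A,\id_A\rangle\times\id_C))^\dagger,\\
(f\circ\langle g,\pi_2\rangle)^\dagger&=f\circ\langle(g\circ\langle f,\pi_2\rangle)^\dagger,\id_C\rangle
\end{align*}
for all $f,g$ of suitable types. These are the \emph{parameter}, \emph{double dagger} and \emph{composition} identities. Let $\bot_A=(\id_A)^\dagger:T\to A$. We write $\bot$ also for the composite of $\bot_A$ with any morphism $C\to T$. The \emph{point identity} is
\[ c=\bot_A,\qquad c:T\to A. \]
A category is \emph{trivial} if any two parallel morphisms are equal.

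We use variables to denote projections. Consider a finite system of equations $x_v=f_v(x,y)$, $v\in V$, where $x=(x_v)_{v\in V}$, the unknown $x_v$ has type $A_v$, and the parameter $y$ has type $C$. The \emph{values} of the unknowns are the components of $\langle f_v\rangle_{v\in V}^\dagger$. The following rules hold in all Conway categories. They are standard consequences of the Conway identities and the derived pairing and permutation identities, see \cite{BEbook} and \cite[Section 2]{Es15}.
\begin{itemize}
\item[(S1)] The values satisfy the equations, commute with substitution for $y$, and do not depend on the order of the unknowns or on their grouping into tuples.
\item[(S2)] Call a set of equations a \emph{subsystem} if it mentions only its own unknowns. A subsystem may be solved by itself. The other values are found by substituting its values into the other equations and solving these.
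\item[(S3)] If $x_v$ does not occur in $f_v$, it may be eliminated by substituting $f_v$ for it everywhere.
\item[(S4)] The systems $x_v=f_v(x_v,x,y)$ and $x_v=f_v^\dagger(x,y)$, $v\in V$, have the same values.
\end{itemize}
In particular, $\bot_{A\times B}=\langle\bot_A,\bot_B\rangle$.

An \emph{automaton} $\bQ=(Q,Z,\cdot)$ is a finite nonempty set $Q$ with a right action of a finite alphabet $Z=\{z_1,\ldots,z_m\}$. The maps $Q\to Q$ induced by words form the monoid $M(\bQ)$. A finite monoid, and in particular a finite group, is regarded as an automaton acting on itself. A group \emph{divides} a finite monoid if it is a quotient of a subsemigroup which is a group. We let $\cS$ denote the set of isomorphism types of finite simple groups, ordered by division.

\begin{deff}
Let $C$ be an object of a Conway category. We say that $\Gamma_C(\bQ)$ holds if, for all $A$ and $f:A^m\times C\to A$, every unknown of the system
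\[ x_q=f(x_{qz_1},\ldots,x_{qz_m},y),\qquad q\in Q, \]
has the same value as the unknown of $x=f(x,\ldots,x,y)$. The identity $\Gamma(\bQ)$ asserts this for all $C$, and $\Gamma_T(\bQ)$ is its \emph{parameter-free form}. An \emph{iteration category} is a Conway category satisfying every $\Gamma(\bQ)$.
\end{deff}

An example is the category $\Cpo$ of complete partial orders with least element and continuous maps, with least fixed points as dagger.

In general, an \emph{identity} is an equation between terms built from projections and morphism variables by composition, tupling and dagger. The types are finite, possibly empty, products of object variables, called \emph{sorts}. An identity holds if it is true under every interpretation of the sorts and morphism variables. A \emph{variety} is the class of Conway categories satisfying some set of identities.

A \emph{scheme} with inputs $y_1,\ldots,y_n$ is a finite well-sorted system whose unknowns $x_p$ are indexed by \emph{states}, and whose equations have the forms
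\[ x_p=f(x_{p_1},\ldots,x_{p_k}),\qquad x_p=y_i,\qquad x_p=\bot, \]
where $f$ is a morphism variable and $k\geq0$. The \emph{label} of $p$ is $f$, $y_i$ or $\bot$, respectively. In the first case we put $p\cdot(f,j)=p_j$. This defines a partial action of words over the letters $(f,j)$. A scheme has a \emph{root} from which all states are accessible, and it denotes the value of its root. We write $su$ for the state reached from the root of $s$ by the word $u$.

Over the Conway identities, every identity is effectively equivalent to finitely many identities between schemes (cf.\ \cite{BEbook,BerEs}). Indeed, by taking components we may assume that the target of the identity and of each morphism variable is a sort. By induction and the pairing identity, every term is a tuple of values of a system with equations of the above forms and of the form $x_p=x_q$. The latter are removed by (S3) if $p\neq q$, and become $x_p=\bot$ by (S4) if $p=q$. Inaccessible states are removed by (S2).

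A \emph{Conway semiring} is a semiring with an operation $^*$ satisfying
\[ (a+b)^*=(a^*b)^*a^*,\qquad (ab)^*=1+a(ba)^*b. \]
We recall the following facts from \cite{Conway,BEbook}. The $n\times n$ matrices over a Conway semiring $K$ form a Conway semiring. Its star commutes with permutations of the indices and satisfies, for every block decomposition,
\begin{equation}\label{eq-block}
\begin{pmatrix}a&b\\c&d\end{pmatrix}^*=
\begin{pmatrix}\alpha&\alpha bd^*\\ d^*c\alpha& d^*+d^*c\alpha bd^*\end{pmatrix},
\qquad \alpha=(a+bd^*c)^*.
\end{equation}
There is a Conway category $\Mat(K)$ whose objects are the natural numbers and whose morphisms $n\to m$ are the $m\times n$ matrices, with $(a\ \,b)^\dagger=a^*b$. It satisfies the point identity.

Given elements $a_z$, $z\in Z$, let $\bQ(a)$ be the $Q\times Q$ matrix with $(q,r)$ entry $\sum_{qz=r}a_z$. The \emph{scalar identity} $\gamma(\bQ)$ says that each row sum of $\bQ(a)^*$ equals $(\sum_za_z)^*$. This is $\Gamma(\bQ)$ in $\Mat(K)$ with $A$ restricted to the object $1$. For a cycle of length $n$ on one letter it is the \emph{power identity}
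\[ a^*=(a^n)^*(1+a+\cdots+a^{n-1}). \]
The \emph{classical axioms} are the Conway semiring axioms, $1^*=1$, and the power identities.

\section{Main results}

Let $e$ be an identity $s=t$ between schemes. A \emph{pair} of $e$ is any $(su,tu)$, where the word $u$ is defined in both schemes. A state is \emph{open} if some word leads from it to a state labeled by an input, and \emph{closed} otherwise.

\begin{deff}
The identity $e$ is \emph{sound} if the two states of each pair have the same label. It is \emph{degenerate} if, for some input $y_i$, some word leads to a state labeled $y_i$ in exactly one of $s$ and $t$. It is \emph{semisound} if it is neither sound nor degenerate.
\end{deff}

Suppose that $e$ is not degenerate. Then the two states of a pair are either both closed, or both open with the same label. Let $p$ be a state of $s$, assumed open if $e$ is semisound. Its \emph{fibre} is
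\[ Q_p=\{q:(p,q)\mbox{ is a pair}\}. \]
Every word $u$ with $pu=p$ is defined on $Q_p$ and maps it into itself, since labels agree along the way. These maps form a monoid $M_p$. The monoids of the states of $t$ are defined symmetrically.

Let $\cG(e)$ be the set of simple groups dividing $M_p$ for some open state $p$ of $s$ or $t$. For sound $e$, define $\cH(e)$ in the same way from the closed states. Both sets are finite and computable.

\begin{thm}\label{thm-normal}
Let $e$ be an identity between schemes. In any Conway category:
\begin{itemize}
\item[(a)] If $e$ is degenerate, it holds iff the category is trivial.
\item[(b)] If $e$ is semisound, it holds iff the point identity holds and $\Gamma(S)$ holds for all $S\in\cG(e)$.
\item[(c)] If $e$ is sound, it holds iff $\Gamma(S)$ holds for all $S\in\cG(e)$ and $\Gamma_T(S)$ holds for all $S\in\cH(e)$.
\end{itemize}
\end{thm}

For example, let $e$ be the component of $\Gamma(\bQ)$ at a state $q$. All states are open, and the only fibre that can have more than one element is the part of $\bQ$ accessible from $q$. Thus (c) contains the results of \cite{Es15} on automata and initialized automata.

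For downward closed sets $\cG\subseteq\cH\subseteq\cS$, let $\bV(\cG,\cH)$ be the variety defined by the identities $\Gamma(S)$, $S\in\cG$, and $\Gamma_T(S)$, $S\in\cH$. Let $\bV(\cG,\infty)$ be defined by the $\Gamma(S)$, $S\in\cG$, and the point identity. We regard $\infty$ as properly containing every subset of $\cS$.

\begin{thm}\label{thm-lattice}
The nontrivial varieties of Conway categories are exactly the $\bV(\cG,\cH)$, where $\cH=\infty$ is allowed. Moreover, $\bV(\cG,\cH)\subseteq\bV(\cG',\cH')$ iff $\cG\supseteq\cG'$ and $\cH\supseteq\cH'$.
\end{thm}

For an arbitrary identity $e$ of iteration categories, let $\cG(e)$ be the union of the sets belonging to the identities between schemes into which $e$ decomposes.

\begin{thm}\label{thm-complete}
Let $\cE$ be any set of identities that hold in all iteration categories. Then $\cE$ and the Conway identities are complete for iteration categories iff every finite simple group belongs to $\cG(e)$ for some $e\in\cE$.
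\end{thm}

To state the scalar result, let $S$ be a finite simple group, and let $\cP(S)$ be the semiring of its subsets under union and elementwise product. Form $K_S$ by adjoining an element $\infty$ with $\infty+X=\infty$ for all $X$, and $\infty X=X\infty=\infty$ for $X\neq\emptyset$. The empty set remains the zero. If $X\subseteq S$ generates a proper subgroup of $S$, let $X^*$ be that subgroup. In all other cases let $X^*=\infty$.

\begin{thm}\label{thm-scalar}
Let $\cE$ be any set of identities in $+,\cdot,{}^*,0,1$ that hold for regular languages. Then $\cE$ and the classical axioms are complete for regular languages iff, for each nonabelian finite simple group $S$, some member of $\cE$ fails in $K_S$.
\end{thm}

\section{Proof of the main results}

This section proves Theorems~\ref{thm-normal}, \ref{thm-lattice} and \ref{thm-complete}. In the first three lemmas we fix a Conway category and a parameter object $C$. Keeping $C$ fixed is what will let us treat open and closed states separately.

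Consider a finite directed multigraph and a system
\begin{equation}\label{eq-base}
x_v=f_v\big((x_w)_{d:v\to w},\,y\big),
\end{equation}
which has one unknown for each vertex $v$, and in which $f_v$ has one argument for each edge $d$ leaving $v$. A \emph{lifting} assigns a finite set $\Phi(v)$ to each vertex and a map $i\mapsto id$ from $\Phi(v)$ to $\Phi(w)$ to each edge $d:v\to w$. It gives the system
\begin{equation}\label{eq-lift}
x_{v,i}=f_v\big((x_{w,id})_{d:v\to w},\,y\big),\qquad i\in\Phi(v).
\end{equation}
The lifting \emph{collapses} if each $x_{v,i}$ has the same value as $x_v$. Our first lemma is a form of the extension lemma of \cite{Es15}.

\begin{lem}\label{lem-pull}
Suppose that $\Gamma_C(\bQ)$ holds. If $\Phi(v)=Q$ for all $v$ and every edge acts by an element of $M(\bQ)$, then the lifting collapses.
\end{lem}

\pf Label each edge by a word inducing its map. Subdivide the edges with labels of length at least $2$, giving each new vertex the equation which equates it with its successor. By (S3), the old values in (\ref{eq-base}) and (\ref{eq-lift}) are unchanged. So we may assume that every label is a letter or the empty word.

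Let $A=\prod_vA_v$ and define $F:A\times A^m\times C\to A$ as follows. Its $v$-component is $f_v$, where the argument for $d:v\to w$ is the $w$-component of the copy of $A$ corresponding to the label of $d$. The first copy corresponds to the empty word. After grouping, (\ref{eq-lift}) reads
\[ x_q=F(x_q,x_{qz_1},\ldots,x_{qz_m},y),\qquad q\in Q. \]
By (S4) and $\Gamma_C(\bQ)$, each $x_q$ has the value given by $x=F^\dagger(x,\ldots,x,y)$. By (S4) again, this is the value given by $x=F(x,x,\ldots,x,y)$, which is (\ref{eq-base}). \eop

Given $\bP=(P,Z,\cdot)$, an automaton $\bQ$ and a map $\omega:P\times Z\to M(\bQ)$, the \emph{cascade} is the automaton on $P\times Q$ with $(p,q)z=(pz,\,q\,\omega(p,z))$. The \emph{flip-flop} has two states, and three letters inducing the identity and the two constant maps. By the Krohn--Rhodes theorem \cite{Eilenberg}, every automaton $\bQ$ is a homomorphic image of a subautomaton of an iterated cascade of flip-flops and simple groups dividing $M(\bQ)$.

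For identities quantified over all $C$, the two directions of the next lemma are due to \'Esik \cite{Esgroup,Es15}.

\begin{lem}\label{lem-KR}
$\Gamma_C(\bQ)$ holds iff $\Gamma_C(S)$ holds for every simple group $S$ dividing $M(\bQ)$.
\end{lem}

\pf Let $\cK$ be the class of automata $\bQ$ for which $\Gamma_C(\bQ)$ holds. It contains the one-state automata, and it is closed under subautomata by (S2). It is closed under cascades, by Lemma~\ref{lem-pull} applied to the transition graph of the first factor. In particular, if $\bQ\in\cK$, then every automaton on $Q$ whose letters act by elements of $M(\bQ)$ is in $\cK$.

Let $\theta$ be a homomorphism from $\bQ\in\cK$ onto $\bR$. By Lemma~\ref{lem-pull}, the unknown $x_{(r,q)}$ in the system of $\bR\times\bQ$ has the value of $x_r$ in the system of $\bR$. The states $(\theta(q),q)$ form a subsystem which is a copy of the system of $\bQ$. Hence $\bR\in\cK$.

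The system of the flip-flop is $x_i=f(x_i,x_1,x_2,y)$, $i=1,2$. By (S4) it may be replaced by $x_i=f^\dagger(x_1,x_2,y)$. By the composition identity, both unknowns have the value given by $x=f^\dagger(x,x,y)$, hence by $x=f(x,x,x,y)$. So the flip-flop is in $\cK$, and the Krohn--Rhodes theorem gives the `if' part.

Conversely, let $\bQ\in\cK$ and $M=M(\bQ)$. The automaton $M$ embeds in a direct power of the automaton $(Q,M,\cdot)$, so $M\in\cK$. If $G$ is a group in $M$, restricting the letters and then the states to $G$ shows that $G\in\cK$. A quotient $S$ of $G$, with alphabet $G$, is a homomorphic image of $G$ and has monoid $S$. Hence $S\in\cK$. \eop

\begin{lem}\label{lem-fibre}
For an arbitrary lifting, let $M_v$ be the monoid of maps on $\Phi(v)$ induced by the closed walks at $v$. If $\Gamma_C(S)$ holds for every simple group dividing some $M_v$, then the lifting collapses.
\end{lem}

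\pf We may assume that there is an edge. Let the states of $\bQ$ be a new element $0$ and the elements of the disjoint union of the $\Phi(v)$. Its letters are the edges. An edge $d:v\to w$ acts on $\Phi(v)$ as in the lifting, and sends all other states to $0$. A nonempty word which is not a walk induces the constant map to $0$, which is a zero of $M(\bQ)$.

Let $G$ be a nontrivial group in $M(\bQ)$. Its elements are nonzero and are induced by nonempty words. All concatenations of these words are therefore walks, so the words are closed walks at a single vertex $v$. Restriction to $\Phi(v)$ embeds $G$ in $M_v$. Thus $\Gamma_C(\bQ)$ holds by Lemma~\ref{lem-KR}. By Lemma~\ref{lem-pull}, the lifting which assigns $Q$ to every vertex collapses. It contains (\ref{eq-lift}) as a subsystem. \eop

\noindent{\sl Proof of Theorem~\ref{thm-normal}.}
We begin with the `if' parts. That of (a) is clear.

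For (c), fix an interpretation and let $C$ be the product of the types of the inputs. The pairs form a scheme $s\otimes t$, in which $(p,q)$ has the common label of $p$ and $q$, and the letters act componentwise. Its system is the lifting of the system of $s$ with $\Phi(p)=Q_p$.

The closed states of $s$ form a subsystem which does not involve the parameter. By (S1) and Lemma~\ref{lem-fibre} with parameter object $T$, we have $x_{(p,q)}=x_p$ for closed $p$. Substitute these values, using (S2). What remains of $s\otimes t$ is a lifting of what remains of $s$. Lemma~\ref{lem-fibre}, now with parameter object $C$, gives $x_{(p,q)}=x_p$ for open $p$. Thus $s\otimes t$ and $s$ denote the same morphism. By symmetry, so do $s\otimes t$ and $t$.

For (b), the point identity gives every closed state the value $\bot$. We may therefore relabel all closed states by $\bot$ and discard the states that become inaccessible. This yields a sound identity $e'$ with $\cG(e')=\cG(e)$ and $\cH(e')=\emptyset$, to which the previous argument applies.

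For the `only if' parts we construct interpretations of $e$. Choose a finite set of \emph{registers} $r$, each with an object $A_r$, and interpret every sort as $D=\prod_rA_r$. A morphism variable $f$ of arity $k$ is interpreted by giving its components $f^r:D^k\to A_r$. For each input $y_i$ we substitute a morphism $C\to D$ with components $y_i^r$. \emph{All components not specified below are $\bot$.} Each unknown $x_p$ splits into unknowns $x_{p,r}$.

Let $u=(f_1,j_1)\cdots(f_n,j_n)$ be a word and $r$ a register. A \emph{wire along $u$ into $r$} consists of fresh registers $r_0,\ldots,r_{n-1}$ with the same object as $r_n=r$. For $1\leq l\leq n$, we let $f_l^{r_{l-1}}$ be the $r_l$-component of the $j_l$-th argument. We call $r_0$ the \emph{start} of the wire. In either scheme, the value of $x_{p,r_0}$ is that of $x_{pu,r}$ if $pu$ is defined, and is $\bot$ otherwise.

(a) Suppose that $u$ leads to $y_i$ in $s$ but not in $t$. Take any object $A$, let $C=A_r=A$ and $y_i^r=\id_A$, and lay a wire along $u$ into $r$. At the start of the wire, the component of $s$ is $\id_A$ and that of $t$ is $\bot$. Hence $\id_A=\bot$, so any two morphisms into $A$ with the same source are equal.

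(b) Some pair $(su,tu)$ has different labels. Both states are closed, so one label is a morphism variable $f$, and the other is a different morphism variable or $\bot$. Given $c:T\to A$, let $C=T$ and $A_r=A$, let $f^r$ be the constant $c$, and lay a wire along $u$ into $r$. Then $e$ gives $c=\bot_A$.

It remains to derive the group identities in (b) and (c). Let $p$ be a state of $s$, say, with $M_p$ defined and nontrivial, and let $f$ be its label. Choose nonempty words $u_1,\ldots,u_m$ with $pu_j=p$ which generate $M_p$. They turn $Q_p$ into an automaton $\bQ$ with $m$ letters and monoid $M_p$. Fix $q\in Q_p$ and a word $u$ with $(su,tu)=(p,q)$.

Suppose first that $p$ is open, and let $w$ lead from $p$ to an input $y_i$. Then $w$ is nonempty, and it leads to $y_i$ from every state of $Q_p$, since $e$ is not degenerate. Let $g:A^m\times C\to A$ be arbitrary. Take registers $h$ and $r$ with objects $A$ and $C$, and let $y_i^r=\id_C$. Lay disjoint wires along $u,u_1,\ldots,u_m$ into $h$, with starts $h_0,h_1,\ldots,h_m$, and a wire along $w$ into $r$, with start $r'$. Finally, put
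\[ f^h=g\circ\langle f^{h_1},\ldots,f^{h_m},f^{r'}\rangle. \]

In $t$, consider the subsystem formed by the $x_{q',h}$, $q'\in Q_p$, and the unknowns on which they depend. Eliminating the unknowns of the wires and of the register $r$ by (S3), we obtain
\[ x_{q',h}=g(x_{q'u_1,h},\ldots,x_{q'u_m,h},y),\qquad q'\in Q_p. \]
In $s$, the same operation gives the single equation
\[ x_{p,h}=g(x_{p,h},\ldots,x_{p,h},y). \]
The $h_0$-components of $s$ and $t$ are the values of $x_{p,h}$ and $x_{q,h}$, so these are equal. As $q$ and $g$ were arbitrary, $\Gamma(\bQ)$ holds. If $p$ is closed, the same construction with $C=T$, and without $r$ and $w$, gives $\Gamma_T(\bQ)$. Lemma~\ref{lem-KR} completes the proof. \eop

To separate the varieties we study $K_S$. Give $\cP(S)$ the star operation which maps a subset to the subgroup it generates. As a quotient of a semiring of languages, $\cP(S)$ then satisfies all identities of regular languages. The map $\vartheta:K_S\to\cP(S)$ which fixes subsets and sends $\infty$ to $S$ preserves all operations. So, to verify an identity of regular languages in $K_S$, it suffices to check that one side is $\infty$ exactly when the other is.

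\begin{lem}\label{lem-KS}
$K_S$ is a Conway semiring with $1^*=1$.
\end{lem}

\pf The semiring axioms and $1^*=1$ are immediate. So are the two star identities when an argument is $\emptyset$ or $\infty$. Let $X,X'$ be nonempty subsets of $S$. If $X^*=\infty$, both $(X+X')^*$ and $(X^*X')^*X^*$ are $\infty$. Otherwise $X\cup X'$ and $X^*X'$ generate the same subgroup. This proves the first star identity. For $g\in X$ and $g'\in X'$ we have $g\langle X'X\rangle g'\subseteq\langle XX'\rangle$. By symmetry the two subgroups have the same order, which proves the second. \eop

Regard a square matrix $a$ over $K_S$ as a graph, with an edge $i\to j$ whenever $a_{ij}\neq\emptyset$. A walk \emph{carries} the elements of the product of the sets $\vartheta(a_{ij})$ along it. The elements carried by closed walks at $k$ form a subgroup $L_k$. Call $k$ \emph{saturated} if $L_k=S$. If walks $k\to l$ and $l\to k$ carry $g$ and $g'$, then $gL_lg'\subseteq L_k$. Hence saturation depends only on the strong component. Call a walk \emph{bad} if it uses an edge labeled $\infty$ or visits a saturated vertex.

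\begin{lem}\label{lem-bad}
$(a^*)_{ij}=\infty$ iff there is a bad walk from $i$ to $j$.
\end{lem}

\pf Adjoin a source with an edge $\{1\}$ to $i$, and a sink with an edge $\{1\}$ from $j$. By (\ref{eq-block}), $(a^*)_{ij}$ is the label from source to sink after all old vertices have been eliminated. Here eliminating $v$ replaces each $a_{kl}$ by $a_{kl}+a_{kv}a_{vv}^*a_{vl}$. This does not change $L_k$ for the remaining vertices. It suffices to show that it does not affect the existence of a bad walk from source to sink.

If $a_{vv}^*=\infty$, then $v$ is saturated. So every bad walk in the new graph expands to a bad walk in the old one. Conversely, a bad walk in the old graph contracts to a bad walk, except possibly when it visits $v$, the vertex $v$ is saturated, and $a_{vv}^*\neq\infty$. In that case $v$ lies on a closed walk through another vertex, which is also saturated. We insert this closed walk before contracting. \eop

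\begin{lem}\label{lem-model}
Let $\bQ$ be an automaton whose letters induce permutations.
\begin{itemize}
\item[(i)] If $S$ does not divide $M(\bQ)$, then $\Gamma(\bQ)$ holds in $\Mat(K_S)$.
\item[(ii)] If $S$ is not a quotient of a subgroup of $M(\bQ)$ generated by a set of letters, then $\gamma(\bQ)$ holds in $K_S$.
\item[(iii)] If $\bQ$ is a group $G$ acted on by a set $Z\subseteq G$ by right multiplication, and $S$ is a quotient of a subgroup generated by some $Z'\subseteq Z$, then $\gamma(\bQ)$ fails in $K_S$.
\end{itemize}
\end{lem}

\pf For (i) and (ii), let $a_z$, $z\in Z$, be $n\times n$ matrices, with $n=1$ in (ii). Put $a=\sum_za_z$, and let $b$ be the block matrix $\bQ(a)$. We must show that
\[ \sum_{r\in Q}(b^*)_{(q,i),(r,j)}=(a^*)_{ij}. \]
The two sides have the same image under $\vartheta$. Bad walks of $b$ project to bad walks of $a$. Every walk of $a$ from $i$ lifts to a walk from $(q,i)$, and an edge $\infty$ can be lifted to an edge $\infty$. By Lemma~\ref{lem-bad}, it remains to show that if $k$ is saturated, then so is every $(r,k)$.

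Along a closed walk at $k$, choose for each edge $l\to l'$ a letter $z$ and an element of $\vartheta((a_z)_{ll'})$. Multiplying these choices gives an element of $M(\bQ)\times S$. The elements so obtained form a subgroup $H$, which projects onto $S$. The set $\{g:(1,g)\in H\}$ is a normal subgroup of $S$. If it were trivial, $S$ would be a quotient of the first projection of $H$. This is excluded in (i). It is also excluded in (ii), where that projection is generated by the letters with $a_z\neq\emptyset$. So $H\supseteq\{1\}\times S$, as required.

For (iii), let $\varphi:\langle Z'\rangle\to S$ be onto. Put $a_z=\{\varphi(z)\}$ for $z\in Z'$, and $a_z=\emptyset$ otherwise. Then $(\sum_za_z)^*=\infty$, but the closed walks of $\bQ(a)$ carry only $1$. By Lemma~\ref{lem-bad}, no entry of $\bQ(a)^*$ is $\infty$. \eop

\noindent{\sl Proof of Theorem~\ref{thm-lattice}.}
Clearly $\Gamma_T(S)$ follows from $\Gamma(S)$, and also from the point identity. The sets $\cG(e)$ and $\cH(e)$ are downward closed. So Theorem~\ref{thm-normal} shows that every nontrivial variety has the stated form, and the stated inclusions hold. Each of these varieties contains the nontrivial category of Boolean matrices.

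Suppose that $S\in\cG'\setminus\cG$. Then $S$ divides no member of $\cG$. By Lemma~\ref{lem-model}, $\Mat(K_S)$ belongs to $\bV(\cG,\infty)\subseteq\bV(\cG,\cH)$ and violates $\Gamma(S)$.

Suppose next that $\cH,\cH'\neq\infty$ and $S\in\cH'\setminus\cH$. Let $\Aff(K_S)$ be the category whose morphisms $n\to m$ are the morphisms $n+1\to m$ of $\Mat(K_S)$. The last coordinate is a fixed extra parameter, handed on unchanged in compositions. The Conway identities and the $\Gamma(S')$, $S'\in\cH$, allow arbitrary parameters, so they pass from $\Mat(K_S)$ to $\Aff(K_S)$. Hence $\Aff(K_S)\in\bV(\cG,\cH)$. It violates $\Gamma_T(S)$, since $\gamma(S)$ fails in $K_S$.

Finally, if $\cH'=\infty\neq\cH$, then $\Cpo$ is in $\bV(\cG,\cH)$ but not in $\bV(\cG',\cH')$. \eop

\noindent{\sl Proof of Theorem~\ref{thm-complete}.}
The point identity fails in $\Cpo$, so by Theorem~\ref{thm-normal} the members of $\cE$ decompose into sound identities. They define a variety $\bV(\cG,\cH)$ with $\cG=\bigcup_{e\in\cE}\cG(e)$ and $\cH\neq\infty$. By Lemma~\ref{lem-KR}, the variety of iteration categories is $\bV(\cS,\cS)$. Now apply Theorem~\ref{thm-lattice}. \eop

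\section{Scalar identities}

In this section we prove Theorem~\ref{thm-scalar}. If $S$ is nonabelian, then $K_S$ satisfies the classical axioms but not $\gamma(S)$, by Lemmas~\ref{lem-KS} and \ref{lem-model}. So the condition is necessary.

For sufficiency we use Krob's theorem \cite{Krob}: the Conway semiring axioms, $1^*=1$, and the identities $\gamma(G)$ for all finite groups $G$ are complete for regular languages. Fix a model $K$ of $\cE$ and the classical axioms. We have to prove every $\gamma(G)$ in $K$.

Addition in $K$ is idempotent, so $K$ is ordered by $a\leq b\Leftrightarrow a+b=b$. The first star identity shows that star is monotone. Applying it to $(1+a)^*=(a+1)^*$ gives $a^*=a^{**}a^*$, whence $a^{**}=a^*=a^*a^*$. The same facts hold for square matrices. The next lemma is known \cite{Krob,Esgroup}.

\begin{lem}\label{lem-matrix}
If $\gamma(S)$ holds in $K$ for every simple group $S$ dividing $M(\bQ)$, then $\gamma(\bQ)$ holds in $K$.
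\end{lem}

\pf The $S\times S$ matrices invariant under left translation form a semiring $K[S]$ closed under star. Taking the row sum is a semiring morphism $K[S]\to K$, and $\gamma(S)$ says that it preserves star. By (\ref{eq-block}), the induced map on square matrices over $K[S]$ also preserves star. This says that $\Gamma(S)$ holds in $\Mat(K)$. Now apply Lemma~\ref{lem-KR}. \eop

\begin{lem}\label{lem-bound}
Let $D$ be a square matrix over $K$ with $D_{ij}D_{jk}\leq D_{ik}$ and $D_{ii}^*=D_{ii}$ for all $i,j,k$. If $B\leq D$, then $B^*\leq D$.
\end{lem}

\pf For $1\times1$ matrices this is monotonicity. In general, write $B$ as in (\ref{eq-block}) with $d$ of size $1\times1$. Then $d^*$ and $a+bd^*c$ are below the corresponding blocks of $D$. By induction so is $\alpha$, and hence so are all four blocks of $B^*$. \eop

By Lemma~\ref{lem-matrix} it suffices to prove $\gamma(S)$ for simple $S$. Fix $a_g\in K$ for $g\in S$. Let $Y_g$ be the $(1,g)$ entry of $S(a)^*$, so that its $(g,h)$ entry is $Y_{g^{-1}h}$. From now on, write $a=\sum_ga_g$ and $Y=\sum_gY_g$. We have
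\begin{equation}\label{eq-Y}
a_g\leq Y_g,\qquad Y_gY_h\leq Y_{gh},\qquad 1\leq Y_1=Y_1^*,
\end{equation}
the last equality because $Y_1$ is a star by (\ref{eq-block}). In particular $YY\leq Y$. Lemma~\ref{lem-bound}, with all entries of $D$ equal to $a^*$, gives $Y\leq a^*$. So it remains to prove
\begin{equation}\label{eq-goal}
a^*\leq Y.
\end{equation}

We shall use automata $\bR$ over the alphabet $S$ of the following kind. There is an initial state $\iota$, and each state $r$ has a \emph{weight} $\lambda(r)\in S$, with $\lambda(\iota)=1$. Some transitions are designated as \emph{resets}, and these go to $\iota$. Every other transition satisfies $\lambda(rk)=\lambda(r)k$.

Split the transition matrix of $\bR$ as $B+B'$, where $B'$ collects the resets. By Lemma~\ref{lem-bound}, $(B^*)_{rr'}\leq Y_{\lambda(r)^{-1}\lambda(r')}$. Let $R$ be the sum of row $\iota$ of $B^*$. Let $F_g$ be the sum of the elements $(B^*)_{\iota r}a_k$ over the resets $(r,k)$ with $\lambda(r)k=g$, and let $F=\sum_gF_g$.

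We have $(B+B')^*=(B^*B')^*B^*$. The matrix $B^*B'$ vanishes outside column $\iota$, and its $(\iota,\iota)$ entry is $F$. Therefore, if $\gamma(\bR)$ holds, then
\begin{equation}\label{eq-reset}
a^*=F^*R,\qquad R\leq Y,\qquad F_g\leq Y_g.
\end{equation}

The cyclic case goes back to \cite{Conway,Krob}. We include a short proof.

\begin{lem}\label{lem-cyclic}
$\gamma(S)$ holds in $K$ if $S$ has prime order $p$.
\end{lem}

\pf We use induction on $p$. Let $c$ generate $S$. The states of $\bR$ are the elements of $S\setminus\{c\}$, with $\iota=1$ and $\lambda(g)=g$. The letter $k$ takes $g$ to $gk$, unless $gk=c$, in which case the transition is a reset.

Thus a letter rotates the cycle $1,c,\ldots,c^{p-1}$ and then moves $c$ back one step. A word which is injective on a set of states therefore preserves its cyclic order. A group in $M(\bR)$ acts faithfully by permutations on the image of its identity element, so it is cyclic of order less than $p$. By induction and Lemma~\ref{lem-matrix}, $\gamma(\bR)$ holds. Here $F=F_c\leq Y_c$, so
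\[ a^*=(F^p)^*(1+F+\cdots+F^{p-1})R\leq Y_1^*\,YY\leq Y. \]
This proves (\ref{eq-goal}). \eop

Now let $S$ be nonabelian. By induction on its order, assume that $\gamma(S')$ holds for all smaller simple groups $S'$. For a word $w$ over $S$, let $[w]\in S$ be its product. Call $w$ \emph{full} if the products of its prefixes, including the empty one, exhaust $S$. A word with a full factor is full.

Let $\bR$ have the states $(P,g)$ with $\{1,g\}\subseteq P\subsetneq S$. Put $\lambda(P,g)=g$ and $\iota=(\{1\},1)$. The letter $k$ takes $(P,g)$ to $(P\cup\{gk\},gk)$, unless $P\cup\{gk\}=S$, in which case the transition is a reset. Every run is reset at some point while reading a full word. After a reset, the next one occurs as soon as the word read since then is full.

The second case in the next proof is akin to Sch\"utzenberger's theorem that the group of a semaphore code is cyclic, see \cite{BPR}.

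\begin{lem}\label{lem-groups}
Every group in $M(\bR)$ is cyclic or a quotient of a proper subgroup of $S$.
\end{lem}

\pf Let $G$ be a group in $M(\bR)$, and let $U$ be the semigroup of words inducing its elements. Then $G$ acts faithfully by permutations on the image $I$ of its identity element.

Suppose that no word of $U$ is full. The subgroup $L=\{[u]:u\in U\}$ is proper, since otherwise some concatenation of words of $U$ would be full. No run from $I$ on a word $u\in U$ is reset. Indeed, some power $u^n$ fixes $I$ pointwise, so such a run would be reset twice on $u^{2n}$, and $u^{2n}$ would be full. Hence the component $P$ can only grow along these runs, and by periodicity it is constant. So $u$ acts on $I$ by $(P,g)\mapsto(P,g[u])$, and $G$ is a quotient of $L$.

Suppose now that some $z\in U$ is full. Replacing $z$ by a power, we may assume that it fixes $I$ pointwise. The runs from distinct states of $I$ on a word of $U$ never merge, so no two of them are reset at the same time. Order $I$ linearly by the time of the last reset in the run on $z$.

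Let $u\in U$ and follow the runs from $I$ on $zuz$. From the end of the first $z$ onward, order them by the time of their latest reset. The next run to be reset is always the one whose latest reset is oldest, because the word it has read since then contains the corresponding words of the other runs as suffixes. So the order of the runs changes only by rotations. At the end of the first $z$, the run from $r$ has the position of $r$ in $I$. At the end of $zuz$, it has the position of $ru$. Thus $u$ acts on $I$ as a rotation, and $G$ is cyclic. \eop

By Lemmas~\ref{lem-matrix}, \ref{lem-cyclic} and \ref{lem-groups} and the induction hypothesis, $\gamma(\bR)$ holds, and so does (\ref{eq-reset}). For a word $w=g_1\cdots g_n$, write $Y\langle w\rangle=Y_{g_1}\cdots Y_{g_n}$, which is $1$ if $n=0$.

\begin{lem}\label{lem-spell}
If $1\leq|w|\leq N+1$ and $[w]=g_1\cdots g_N$, then $F_{g_1}\cdots F_{g_N}\leq Y\langle w\rangle$.
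\end{lem}

\pf We first show that
\begin{equation}\label{eq-cut}
F_g\leq Y_hY_{h^{-1}g}\qquad\mbox{for all }g,h\in S.
\end{equation}
This is clear if $h\in\{1,g\}$. Otherwise, consider a summand $(B^*)_{\iota r}a_k$ of $F_g$, with $r=(P,g')$. Since $P\cup\{g\}=S$, we have $h\in P$. Split the states according to whether their first component omits or contains $h$. Then
\[ B=\begin{pmatrix}B_0&B_1\\0&B_2\end{pmatrix}, \]
and $(B^*)_{\iota r}$ is an entry of $B_0^*B_1B_2^*$. Every transition in $B_1$ enters a state of weight $h$. Hence $(B^*)_{\iota r}\leq Y_hY_{h^{-1}g'}$, and (\ref{eq-cut}) follows.

We now show by induction on $|w|$ that $Y_kF_{g_1}\cdots F_{g_N}\leq Y\langle w\rangle$ whenever $1\leq|w|\leq N+1$ and $[w]=kg_1\cdots g_N$. For $|w|=1$ this follows from (\ref{eq-Y}) and (\ref{eq-reset}). If $w=hw'$ with $w'$ nonempty, then (\ref{eq-cut}) gives
\[ Y_kF_{g_1}\leq Y_kY_{k^{-1}h}Y_{h^{-1}kg_1}\leq Y_hY_{h^{-1}kg_1}, \]
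and we apply the induction hypothesis to $w'$. The lemma is the case $k=1$. \eop

\noindent{\sl Proof of Theorem~\ref{thm-scalar}, concluded.}
Let the identity $s=t$ of $\cE$ fail in $K_S$ under an assignment $\nu$. We may assume that no variable has the value $\infty$: replace such a variable $x$ by $x^*$ and give $x$ the value $S$. The new identity still holds in $K$. Since $\vartheta\nu(s)=\vartheta\nu(t)$, we may also assume that $\nu(s)=\infty$ and $\nu(t)=S$.

For $X\subseteq S$ put $Y_X=\sum_{g\in X}Y_g$. Let $\mu$ be the assignment in $K$ with $\mu(x)=Y_{\nu(x)}$. We claim that for every term $\tau$:
\begin{itemize}
\item[(1)] If $\nu(\tau)\neq\infty$, then $\mu(\tau)\leq Y_{\nu(\tau)}$.
\item[(2)] For each $g\in\vartheta\nu(\tau)$ there is a word $w$ with $[w]=g$ and $Y\langle w\rangle\leq\mu(\tau)$.
\item[(3)] If $\nu(\tau)=\infty$, there are words $u,v$ and a finite set $W$ of words whose products generate $S$, such that
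\[ Y\langle u\rangle\,J^*\,Y\langle v\rangle\leq\mu(\tau),\qquad\mbox{where } J=\sum_{w\in W}Y\langle w\rangle. \]
\end{itemize}

Each claim is proved by induction on $\tau$. In (1), sums and products are handled by (\ref{eq-Y}), noting that a factor with $\nu$-value $\emptyset$ has $\mu$-value $0$. For star we need $Y_L^*\leq Y_L$ when $L$ is a proper subgroup of $S$. The identity $\gamma(L)$ holds by the induction on $|S|$ and Lemma~\ref{lem-matrix}. Applied to the elements $Y_g$, $g\in L$, it expresses $Y_L^*$ as a row sum of the star of the matrix $(Y_{g^{-1}h})_{g,h\in L}$. By Lemma~\ref{lem-bound}, this row sum is at most $Y_L$.

Claim (2) is immediate. In (3), if $\tau=\sigma^*$, then $\vartheta\nu(\sigma)$ generates $S$. We obtain $W$ by applying (2) to $\sigma$, and take $u$ and $v$ empty. If $\tau$ is a sum, one summand has the value $\infty$. If $\tau$ is a product, one factor has the value $\infty$ and the other is not $\emptyset$, so we can lengthen $u$ or $v$ using (2).

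Apply (3) to $s$. Choose $N\geq\max(1,|u|,|v|)$ so large that each element of $S$ is $[w]$ for a nonempty concatenation $w$ of words of $W$ with $|w|\leq N$. Apply Lemma~\ref{lem-spell} to each summand $F_{g_1}\cdots F_{g_N}$ of $F^N$, using in turn such a concatenation, a word $gu$, and a word $vg$, for suitable $g\in S$. We get
\[ F^N\leq J^*,\qquad F^N\leq Y\cdot Y\langle u\rangle,\qquad F^N\leq Y\langle v\rangle\cdot Y. \]
Since $\mu(s)=\mu(t)\leq Y$ by (1), it follows that
\[ (F^N)^*=1+F^N+F^N(F^N)^*F^N\leq Y+Y\mu(s)Y\leq Y. \]
By (\ref{eq-reset}) and the power identity,
\[ a^*=(F^N)^*(1+F+\cdots+F^{N-1})R\leq Y. \]
This is (\ref{eq-goal}), and the proof is complete. \eop

\section{Some corollaries and open problems}

In \cite{Es15} it was suggested that every variety might be of the form $\bV(\cG,\cG)$ or $\bV(\cG,\infty)$. Theorem~\ref{thm-lattice} shows that there are others. The simplest is $\bV(\emptyset,\{\mathbb{Z}_2\})$, defined by $(f\circ f)^\dagger=f^\dagger$ for $f:A\to A$.

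The data in Theorem~\ref{thm-normal} are computable, and Theorem~\ref{thm-lattice} tells how to compare them. Hence:

\begin{cor}
It is decidable whether a given identity holds in all Conway categories satisfying a given finite set of identities.
\end{cor}

The next corollary answers the other question of \cite{Es15}. We do not assume that the Conway identities belong to the set considered.

\begin{cor}\label{cor-minimal}
There is no minimal complete set of identities for iteration categories.
\end{cor}

\pf Let $\cE$ be complete. By compactness, a finite subset $\cE_0$ implies the Conway identities. Each $\cG(e)$ is finite, so $\cE$ is infinite by Theorem~\ref{thm-complete}. Take any $e\in\cE\setminus\cE_0$.

Every finite group embeds in all sufficiently large alternating groups. By Theorem~\ref{thm-normal} and Lemma~\ref{lem-KR}, there is thus an $n\geq5$ such that $\Alt_n\notin\cG(e)$ and $e$ follows from $\Gamma(\Alt_n)$ and the Conway identities. By Theorem~\ref{thm-complete}, $\Alt_n\in\cG(e')$ for some $e'\in\cE$, and necessarily $e'\neq e$. Then $\cE_0\cup\{e'\}$ implies $e$, so $\cE\setminus\{e\}$ is complete. \eop

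We turn to scalar identities. For a finite group $G$ and $Z\subseteq G$, write $\gamma(G,Z)$ for the scalar identity of the automaton $(G,Z,\cdot)$. Theorem~\ref{thm-scalar} and Lemma~\ref{lem-model} give the following counterpart of the main theorem of \cite{Es15}, in which division is replaced by a stricter condition.

\begin{cor}\label{cor-gen}
A family of identities $\gamma(G,Z)$, together with the classical axioms, is complete for regular languages iff each nonabelian finite simple group is a quotient of a subgroup generated by a subset of one of the sets $Z$.
\end{cor}

For $n\geq3$, let $\bQ_n$ have the states $1,\ldots,n$ and two letters inducing $(1\,2\cdots n)$ and $(1\,2)$. The identities $\Gamma(\bQ_n)$ are complete for iteration categories, relative to the Conway identities \cite{Escat,Es15}. By (\ref{eq-block}), the first row of $\gamma(\bQ_n)$ reads
\[ (a+b)^*=\Big((a+b)\big(b+(ab^*)^{n-2}a\big)\Big)^*\Big(1+(a+b)\sum_{i=0}^{n-2}(ab^*)^i\Big). \]
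These identities go back to Conway \cite{Conway}. To our knowledge, their completeness has stood as a conjecture, both for regular languages and for iteration theories (cf.\ \cite{Conway,Esgroup}).

\begin{cor}
The classical axioms and all the $\gamma(\bQ_n)$ are not complete for regular languages. Likewise, the Conway identities and the scalar forms of all the $\Gamma(\bQ_n)$ are not complete for iteration theories.
\end{cor}

\pf A set of letters of $\bQ_n$ generates a cyclic or a symmetric group, and neither has $\Alt_5$ as a quotient. By Lemma~\ref{lem-model}, $K_{\Alt_5}$ satisfies the classical axioms and every $\gamma(\bQ_n)$, but not $\gamma(\Alt_5)$. For the second statement, take $\Mat(K_{\Alt_5})$. \eop

Two variables nevertheless suffice and, in contrast with Corollary~\ref{cor-minimal}, no redundancy is needed. Here we use the consequence of the classification of finite simple groups that each of them has two generators \cite{AG}.

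\begin{cor}
The identities of regular languages have a minimal complete set consisting of finitely many classical axioms and one identity in two variables for each nonabelian finite simple group.
\end{cor}

\pf For each such group $S$ choose a generating pair $Z_S$. The rows of $\gamma(S,Z_S)$ coincide by symmetry, so it is a single identity. For $\Alt_5$ take $(1\,2\,3\,4\,5)$ and $(1\,2)(3\,4)$. For $\Alt_p$ with $p\geq7$ prime, take $(1\,2\cdots p)$ and $(1\,2\,3)$.

Setting one variable of $\gamma(S,Z_S)$ to $0$ gives the power identity for the order of the other generator. So we obtain the power identities for all primes, and hence for all exponents, since those for $m$ and $n$ imply that for $mn$. By Corollary~\ref{cor-gen}, the $\gamma(S,Z_S)$, the Conway semiring axioms and $1^*=1$ are complete. By Lemma~\ref{lem-model}, $K_S$ satisfies all these axioms except $\gamma(S,Z_S)$. It remains to discard redundant axioms, one at a time, from the finite part. \eop

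The proof of Theorem~\ref{thm-scalar} uses idempotent addition in an essential way. For scalar identities in general Conway theories, the models $\Mat(K_S)$ give a necessary condition for completeness, but we have not obtained a sufficient one.

\medskip
\noindent{\bf Open problem} Are the Conway identities and the scalar forms of the identities of the automata $(S,Z_S,\cdot)$ complete for iteration theories?

\section{Conclusion}

Relative to the Conway identities, an identity for fixed point operations in cartesian categories can require only four things: certain group identities, certain parameter-free group identities, the uniqueness of global elements, or triviality. What it requires can be read off from the two schemes it equates. This determines all varieties of Conway categories and all complete sets of axioms for iteration categories, and shows that none of the latter is minimal. For regular languages, where only scalar substitutions are available, completeness over the classical axioms is decided by one finite semiring for each nonabelian finite simple group.

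\end{document}
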